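\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Separating Curves and Euler Class Zero $\PSL(2,\R)$ Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In genus $g\ge3$, every representation of a closed surface group into
$\PSL(2,\R)$ with Euler number zero sends some separating simple closed curve to
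a non-hyperbolic element. If the representation is non-elementary and has no
simple closed curve in its kernel, this element can be taken to be a non-trivial
elliptic. Bobb, Farre and Smillie found such curves near the non-trivial diagonal
representations. The corresponding statement for Euler number $2g-3$ is false.
\end{abstract}

\section{Introduction}

The holonomy of a closed hyperbolic surface sends every essential loop to a
hyperbolic isometry, and it is natural to ask how few loops suffice to tell other
representations apart from these. Let $S$ be a closed oriented surface of genus
$g\ge2$ and let $\pi=\pi_1(S)$. We study this question for the separating simple
closed curves of $S$.

Write $\mathcal X$ for the \emph{space of characters}, obtained from
$\Hom(\pi,\PSL(2,\R))$ by identifying representations whose conjugacy classes
have intersecting closures. Write $\mathcal Z\subset\mathcal X$ for the characters
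of diagonal representations. The components of $\mathcal X$ are the level sets
$\mathcal X_i$, $|i|\le 2g-2$, of the \emph{Euler number} $eu$, and the two
extreme ones consist of the Fuchsian characters \cite{G88}. Goldman conjectured
that the mapping class group $\Mod(S)$ is ergodic on each of the others
\cite{G06}. Bowditch asked whether every non-Fuchsian representation sends some
simple closed curve to a non-hyperbolic element \cite[Question C]{Bow}.
March\'e and Wolff showed that, for $g\ge3$, the conjecture is equivalent to a
positive answer almost everywhere \cite[Theorem 1.6]{MW}.

For $g\ge3$, Bobb, Farre and Smillie \cite[Theorem 1.1]{BFS} found a neighborhood
of $\mathcal Z\setminus\{[id]\}$ in which every character has a non-hyperbolic
\emph{separating} simple closed curve, and every character outside $\mathcal Z$
has a non-trivial elliptic one. Lin \cite{Lin} has since answered Bowditch's
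question on all of $\mathcal X_0$, and Wan \cite{Wan} has answered it almost
everywhere on $\mathcal X_i$ for $0<|i|\le g-1$. Their curves need not separate.
Ergodicity supplies a separating curve for almost every character in these
components, but it says nothing about a given character. The distinction is real:
in genus two, Lin's theorem holds, and yet there are characters in $\mathcal X_0$
for which all separating simple closed curves are hyperbolic
\cite[Proposition 1.2]{MW}.

Our main theorem replaces the neighborhood in \cite{BFS} by the whole component.
Throughout, a \emph{curve} is an essential simple closed curve, and the identity
is not counted as elliptic. A representation is \emph{irreducible} if it fixes no
point of $\C\mathrm P^1$. It is \emph{elementary} if it is reducible or preserves
a geodesic of the hyperbolic plane $\HH$.

\begin{theorem}\label{thm: main}
Let $g\ge3$. Every $[\rho]\in\mathcal X_0$ admits a separating curve $\eta$ with
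$|\tr\rho(\eta)|\le2$. One can arrange that $|\tr\rho(\eta)|<2$ in each of the
following cases.
\begin{enumerate}[(a)]
\item $\rho$ is non-elementary and no curve lies in its kernel.
\item $\rho$ is irreducible and $[\rho]\in U$, where $U$ is a certain
$\Mod(S)$-invariant open neighborhood of all of $\mathcal Z$, including $[id]$.
\end{enumerate}
\end{theorem}

This contains both assertions of \cite[Theorem 1.1]{BFS}, since reducible
characters near $\mathcal Z\setminus\{[id]\}$ are diagonal. The hypothesis on the
kernel in (a) cannot be dropped, as representations onto Schottky groups show.
Most of the work goes into the following strengthening of Lin's theorem on
$\mathcal X_0$.

\begin{theorem}\label{thm: infinite order}
Let $g\ge2$. Every non-elementary representation with Euler number zero sends
some curve to the identity or to an elliptic element of infinite order.
\end{theorem}

One might hope that the first assertion of Theorem \ref{thm: main} holds for every
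non-Fuchsian representation. It does not.

\begin{theorem}\label{thm: example}
For every $g\ge2$, there is a representation with Euler number $2g-3$ that sends
every separating curve to a hyperbolic element.
\end{theorem}

In genus two these are the pentagon representations of Le Fils \cite{LF}; see
also \cite{FaM}. We do not decide whether such examples exist for
$0<|eu|\le2g-4$. Nor do we decide whether every character in $\mathcal X_0$ with
dense image has an elliptic separating curve.

To prove Theorem \ref{thm: infinite order}, we minimize the area of equivariant
maps. As in Deroin--Tholozan \cite{DT} and Lin \cite{Lin}, a minimizing sequence
breaks into holomorphic, antiholomorphic and constant pieces. The idea of
cancelling area between pieces of opposite orientation is Lin's. The difficulty
is that these pieces may be joined by long necks. Lin deals with this by moving
branch points, under the assumption that all curves are hyperbolic. We have to
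allow parabolic curves and curves of finite order, and we use mapping classes and
infinitesimal computations instead. A study of orbit closures then converts an
elliptic curve of infinite order into a separating elliptic curve.

\subsection*{AI disclosure}
This paper was written by an AI system.

\section{Elliptic curves and handles}

We use the following generators of $\pi$. Obtain $S$ from a $4g$-gon by
identifying opposite sides, and let $x_1,\dots,x_{2g}$ be the loops through the
center that join midpoints of opposite sides. Any two of them cross exactly once.

\subsection{From infinite order to separating curves}

We use twist flows in the manner of \cite{GX} and \cite[\S6]{MW}, but on a single
orbit closure.

\begin{proposition}\label{prop: orbit}
Let $g\ge3$ and let $\rho$ be irreducible with $eu(\rho)=0$. If some
non-separating curve is elliptic of infinite order, then some separating curve is
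elliptic.
\end{proposition}

\begin{proof}
Lift $\rho$ to $\SL(2,\R)$. Let $\mathcal O$ be the closure of its
$\Mod(S)$-orbit in the analytic symplectic manifold of conjugacy classes of
irreducible representations into $\SL(2,\R)$. For a non-separating curve $a$, let
$H_a$ be the Hamiltonian vector field of its trace, with flow $\Phi^a_t$. By
\cite{G86}, this flow fixes the restriction to $S\setminus a$. It multiplies the
image of a loop crossing $a$ once by the one-parameter subgroup generated by the
traceless part of the image of $a$. So at a point where $a$ is elliptic of
infinite order, the orbit of the Dehn twist about $a$ is dense in the orbit of
the flow.

Call $(M,a)$ \emph{admissible} if $M\subset\mathcal O$ is a non-empty analytic
submanifold and $a$ is a non-separating curve that is elliptic on $M$, with
infinite order on a dense subset of $M$. Then $\Phi^a_t(M)\subset\mathcal O$ for
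all $t$. By hypothesis there is an admissible pair in which $M$ is a point. Let
$d$ be the largest dimension of an admissible pair. If $\dim M=d$, then $H_a$ is
tangent to $M$, since otherwise a part of $M$ would flow out to an admissible
manifold of dimension $d+1$.

We claim that if $(M,a)$ is admissible of dimension $d$, then $H_c$ is tangent to
$M$ for every non-separating $c$. The graph of non-separating curves, with edges
for intersection number one, is connected \cite[Chapter 4]{FM}. We induct on the
distance from $a$ to $c$. Let $b$ be a neighbor of $a$ that is closer to $c$, and
let $m\in M$. Diagonalizing $a$ in $\mathrm{SU}(1,1)$ shows that the trace of $b$
at $\Phi_t^a(m)$ is $R\cos(\omega t+t_0)$, with $R\ge2$ and $\omega\ne0$. For $t$
in some open interval, $b$ is therefore elliptic at $\Phi^a_t(m)$, and its trace
has non-zero derivative along $H_a$. A neighborhood of $\Phi_t^a(m)$ in
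$\Phi^a_t(M)$ then forms an admissible pair with $b$. By induction,
\[
d\Phi^a_{-t}\,H_c(\Phi^a_t(m))\in T_mM
\]
on this interval. By analyticity the same holds at $t=0$, which proves the claim.

For any set of at most three of the $x_i$, their product, in a suitable order and
with suitable exponents $\pm1$, is a non-separating curve: join adjacent ends in
pairs near the center. The traces of these products generate the coordinate ring
of the $\SL(2,\C)$-character variety (cf.\ \cite[\S2]{GX}). Their differentials
therefore span the cotangent space at each irreducible character, and so $M$ is
open.

By \cite[Theorem 1.6]{MW}, for $g\ge 3$ the group $\Mod(S)$ is ergodic on the set
of non-elementary characters in $\mathcal X_0$ that have a non-hyperbolic curve.
Those with an elliptic separating curve form an invariant open subset. It is
non-empty: send standard generators to $(A,B,B,A,1,\dots,1)$ with $[A,B]$
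elliptic. Hence it meets the image of $M$. It therefore meets the orbit of
$[\rho]$, and so contains $[\rho]$.
\end{proof}

\subsection{Handles that are nearly reducible}

A \emph{handle} is a one-holed torus $T\subset S$. For a basis $(a,b)$ of
$\pi_1T$, put $\kappa(T)=\tr[\rho(a),\rho(b)]$. This equals $2$ exactly when
$\rho$ is reducible on $T$. Primitive elements of $\pi_1T$ are non-separating
curves. The next proof treats finite order as an equation in roots of unity, as
Dubrovin and Mazzocco do in \cite{DM}.

\begin{lemma}\label{lem: gap}
There is an absolute constant $\epsilon>0$ with the following property. If
$2<\kappa(T)<2+\epsilon$, then either some primitive element of $\pi_1T$ is
elliptic of infinite order, or some basis is sent to a pair of half-turns.
\end{lemma}

\begin{proof}
Assume that all elliptic primitive elements have finite order. For a basis
$(a,b)$, choose lifts with $x=\tr\rho(a)\ge0$ and put $y_k=\tr\rho(a^kb)$. Then
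$y_{k+1}+y_{k-1}=xy_k$ and
\begin{equation}\label{eqn: conic}
y_k^2+y_{k+1}^2-xy_ky_{k+1}=\kappa+2-x^2 .
\end{equation}
If $(y_k,y_{k+1})\in(-2,2)^2$, then $y_k=\zeta+\zeta^{-1}$ and
$y_{k+1}=\zeta'+\zeta'^{-1}$ for roots of unity $\zeta,\zeta'$. Beukers and Smyth
\cite{BS} prove that a complex Laurent polynomial in two variables has at most
$22V$ zeros in roots of unity, where $V$ is the area of its Newton polygon,
unless it vanishes on a torsion translate of a one-dimensional subtorus. For
\eqref{eqn: conic}, comparing top degrees shows that such a translate would have
the form $\zeta'^{\pm1}=\omega\zeta$. The coefficient of $\zeta^2$ would then give
$x=\omega+\omega^{-1}$, and the constant term would give $\kappa=2$. So the number
of distinct pairs $(y_k,y_{k+1})$ in $(-2,2)^2$ is bounded by an absolute
constant.

If $x=2$, then $y_k$ is an arithmetic progression with step $\sqrt{\kappa-2}$,
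which violates this bound for small $\epsilon$. If $x=2\cos\theta<2$, then
\[
y_k=R\cos(k\theta+\theta_0),\qquad R^2\sin^2\theta=\kappa+2-x^2,\qquad R>2 .
\]
The bound is again violated if $\kappa\to2$ while the order of $\rho(a)$ tends to
infinity. Indeed, if $x\to2$, the sequence crosses $(-2,2)$ in steps tending to
zero. If $x$ stays away from $2$, then $R\to2$ and the pairs become dense in the
ellipse \eqref{eqn: conic}. Thus, for small $\epsilon$, every non-hyperbolic
primitive element is elliptic, with trace in a fixed finite set $C$.

Since $2<\kappa<18$, some primitive element $a$ is non-hyperbolic, by a theorem
of Goldman (\cite{G03}; see \cite[\S2.3]{MW}). Let $m$ be the order of $\rho(a)$.
Decrease $\epsilon$ so that no triple in $C^3$ gives a value of $\kappa$ in
$(2,2+\epsilon)$. Then no two consecutive $y_k$ lie in $(-2,2)$. We may also
assume that $R$ is so close to $2$ that $|y_k|\ge2$ for at most one residue of $k$
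modulo $m$. This forces $m=2$, so $x=0$ and $y_0^2+y_1^2=\kappa+2$. One of these
squares is at least $4$, and the other is then less than $\epsilon$. As $C$ is
finite, the smaller one is zero when $\epsilon$ is small.
\end{proof}

\begin{lemma}\label{lem: finite list}
There is a finite collection of handles such that every irreducible
representation has $\kappa\neq2$ on one of them.
\end{lemma}

\begin{proof}
Take the handles with bases $(x_i,x_j)$ and $(x_i,x_jx_k^{-1}x_j)$, where $i,j,k$
are distinct and $x_j,x_k$ are oriented to cross $x_i$ in the same direction. The
second basis is the image of the first under a Dehn twist about the curve
$y=x_jx_k^{-1}$, which is disjoint from $x_i$.

Suppose that $\rho$ is irreducible and has $\kappa=2$ on all of these. The fixed
sets of the non-trivial $\rho(x_i)$ meet pairwise and have no common point. So
there are $i,j,k$ whose fixed sets are $\{p,q\}$, $\{q,r\}$, $\{r,p\}$, with
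$p,q,r$ distinct and necessarily real. The image of $yx_j=y^2x_k$ fixes $p$ or
$q$. If it fixes $q$, then so do $\rho(y)$ and $\rho(x_k)$. If it fixes $p$, then
so does $\rho(y)^2$. Since $\rho(y)$ fixes $r$, it is not elliptic, so $\rho(y)$
and $\rho(x_j)$ fix $p$ too. Both cases are contradictory.
\end{proof}

\section{Degenerations of least area}\label{sec: degenerations}

In this section and the next, $\rho$ is a supposed counterexample to Theorem
\ref{thm: infinite order}. Thus $\rho$ is non-elementary, $eu(\rho)=0$, no curve
is sent to the identity, and every elliptic curve has finite order. By Selberg's
lemma the finitely generated group $\rho(\pi)$ has bounded torsion. Therefore
\begin{equation}\label{eqn: F}
\text{the elliptic curves have only finitely many traces.}\tag{F}
\end{equation}

We use the upper half-plane with base point $o=i$. We identify the Lie algebra of
$\PSL(2,\R)$ with the vector fields $Y=(v+px+ux^2)\partial_x$ on $\partial\HH$,
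and give it a norm invariant under rotations about $o$. Put
\[
q(Y)=p^2-4uv,\qquad H=x\partial_x .
\]
If $q(Y)>0$, then $\exp Y$ is hyperbolic with translation length $\sqrt{q(Y)}$.
If $q(Y)<0$, it is a rotation. A non-zero $Y$ with $q(Y)=0$ is nilpotent and does
not change sign on the circle. We call $Y$, and the parabolic $\exp Y$,
\emph{positive} or \emph{negative} accordingly. The \emph{length} $\ell$ of a
curve is the translation length of its image.

\subsection{Holomorphic maps}

Loops around punctures are oriented counterclockwise.

\begin{lemma}\label{lem: holomorphic}
Let $Z$ be a Riemann surface of finite type. Let $F:\widetilde Z\to\HH$ be
non-constant, holomorphic and equivariant for a representation $\sigma$.
\begin{enumerate}[(1)]
\item At each puncture there is a coordinate $\zeta$ in which one of the following
holds. Either $F=\zeta^\theta$ with $\theta>0$, in a disk model centered at a
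fixed point of the holonomy; or the holonomy is a positive parabolic and, after an
isometry, $F=\frac1{2\pi i}\log\zeta$. In the second case the puncture is called
a \emph{cusp}.
\item The image of $F$ is open and dense. Each $\xi\in\partial\HH$ either is fixed
by the holonomy of a loop around a cusp, or is a limit of points $\sigma(\eta_k)o$
that stay at bounded distance from a geodesic ray.
\item Fixed points of hyperbolic elements of $\sigma(\pi_1Z)$ are dense in
$\partial\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Schwarz lemma the holonomy is not hyperbolic. If it is a rotation of
the disk by $2\pi\theta_0\in[0,2\pi)$, then $\zeta^{-\theta_0}F$ is single valued
and has a removable singularity. If it is $z\mapsto z\pm1$, then $e^{2\pi iF}$ is
bounded and has winding number $\pm1$. So the sign is $+$, and $e^{2\pi iF}$ is a
coordinate.

(2) The pulled-back metric on $Z$ becomes complete when the punctures other than
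cusps are filled in. Extend $F$ to the metric completion of $\widetilde Z$, which
has only countably many new points. By the local forms, every geodesic ray from a
point of the image can be lifted for all time. This gives the first assertion. The
lift of a ray to $\xi$ either returns to a compact part of the completed surface
at arbitrarily late times, or eventually stays in one cusp. This gives the second.

(3) By (2) the limit set is the whole circle, so the group contains a hyperbolic
element $h$. If $g_ko\to\xi$, then a fixed point of $g_khg_k^{-1}$ tends to $\xi$.
\end{proof}

\subsection{Pieces and necks}

A \emph{degeneration} consists of a sequence $\rho_n$ in the $\Mod(S)$-orbit of
$\rho$ and a possibly empty multicurve $\Gamma$. Each component $Z$ of
$S\setminus\Gamma$ is called a \emph{piece}, and is assigned one of three types.
\begin{itemize}
\item A \emph{thick} piece. After conjugation, $\rho_n|_{\pi_1Z}$ converges to a
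representation $\sigma_Z$. There is a non-constant $\sigma_Z$-equivariant map
$F_Z$ that is holomorphic or antiholomorphic for some complex structure of finite
type on $Z$. We call $Z$ \emph{positive} or \emph{negative} accordingly.
\item A \emph{null} piece. After conjugation, $\rho_n|_{\pi_1Z}$ converges to a
representation $\sigma_Z$ that fixes a point of $\HH$. Here $F_Z$ is the constant
map to this point.
\item A \emph{cap}. This is a handle on which $\kappa\to2$.
\end{itemize}
A sequence of conjugations is called a \emph{frame}. We write $\gamma_n$ for
$\rho_n(\gamma)$ in the frame in use, and we pass to subsequences without comment.

Each curve of $\Gamma$ has two \emph{ends}. An end in a thick or null piece is
\emph{elliptic}, \emph{trivial}, or a \emph{cusp}, according to its limiting
holonomy. A curve of $\Gamma$ either has two elliptic ends or satisfies
$|\tr\gamma_n|\to2$. In the latter case we call it a \emph{neck}. By
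\eqref{eqn: F}, we may assume that each neck is hyperbolic for all $n$ or
parabolic for all $n$. We also assume that the order of the necks by length does
not depend on $n$.

By \eqref{eqn: F} and Lemma \ref{lem: gap}, there are two kinds of cap. An
\emph{affine} cap has $\kappa=2$. Its boundary is not sent to the identity, so it
is parabolic, and the whole group fixes a point of $\partial\HH$. A
\emph{dihedral} cap has a basis sent to two half-turns. Their centers lie on the
axis of the boundary, at a distance tending to zero. Changing $\rho_n$ by mapping
classes of the cap, we take this basis to be independent of $n$.

Two adjacent pieces are \emph{close} along $\gamma$ if, after applying suitable
powers of the Dehn twist about $\gamma$, their frames differ by a bounded
sequence. Then $\rho_n$ converges on their union along $\gamma$. Pieces are always
close along a curve with elliptic ends, because the fixed point of $\gamma_n$ is
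bounded in both frames.

\subsection{Area}

Let $\mathcal A$ be the infimum of the area $\int_S|f^*dA|$ over piecewise smooth
$\rho$-equivariant maps $f:\widetilde S\to\HH$. The signed area $\int_Sf^*dA$ is
always zero, since $eu(\rho)=0$.

\begin{lemma}\label{lem: gluing}
Suppose a multicurve cuts $S$ into caps and subsurfaces on which $\rho_n$
converges after conjugation. Suppose the limits have piecewise smooth equivariant
maps with total area $A$, total signed area $A'$, and total boundary length $L$.
Then $\mathcal A\le A+L$ and $|A'|\le L$.
\end{lemma}

\begin{proof}
The maps can be perturbed to $\rho_n$-equivariant ones, changing $A$, $A'$ and $L$
by $o(1)$. Caps have equivariant maps with area and boundary length $o(1)$.
Indeed, a dihedral cap converges, after conjugation, to a group fixing a point.
For each $n$, an affine cap has conjugates converging to a diagonal
representation, which has an equivariant map into a geodesic that is constant on
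the boundary.

Now join the two boundary maps of each curve by the geodesic homotopy. A normal
Jacobi field $J$ on a segment of length $r$ in $\HH$ satisfies
$\int|J|\le(|J(0)|+|J(r)|)\tanh(r/2)$. So the area of this annulus is at most the
length of its boundary.
\end{proof}

The \emph{area} of a degeneration is the sum of the areas of the maps $F_Z$.
Truncating near the punctures and applying Lemma \ref{lem: gluing}, we see that it
is at least $\mathcal A$, and that
\begin{equation}\label{eqn: balance}
\text{the positive pieces and the negative pieces have the same total area.}
\end{equation}
A degeneration is \emph{minimal} if its area equals $\mathcal A$. The following
limiting argument also appears in \cite{DT} and \cite{Lin}.

\begin{lemma}\label{lem: existence}
Minimal degenerations exist.
\end{lemma}

\begin{proof}
Energy is at least area. Conversely, the energy of a smooth map $f$ for the
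conformal structure $f^*g_{\HH}+\delta g_0$, where $g_0$ is any metric on $S$,
tends to its area as $\delta\to0$. Since $\rho$ is non-elementary, there are thus
hyperbolic structures $\Sigma_n$ and equivariant harmonic maps $f_n$ \cite{Don}
whose energies tend to $\mathcal A$.

After changing markings, $\Sigma_n$ converges smoothly on compact subsets of the
complement of a multicurve $\Gamma$ to a hyperbolic surface of finite area. The
energy bound and the Bochner formula bound the derivatives of $f_n$ on these
subsets. So on each component $Z$, after normalizing at one point, the maps
converge smoothly to a harmonic map $F_Z$, and the holonomies converge too. The
total energy of the $F_Z$ is at most $\mathcal A$.

Each $F_Z$ is weakly conformal. Otherwise a change of metric in a small disk would
lower its energy, and the same change would bring the energy of $f_n$ below
$\mathcal A$ for large $n$. Being real analytic, $F_Z$ is holomorphic,
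antiholomorphic or constant.
\end{proof}

\begin{lemma}\label{lem: cancel}
In a minimal degeneration, a positive piece and a negative piece cannot be
\begin{enumerate}[(1)]
\item joined to each other, or both to one null piece, by curves with elliptic
ends;
\item close along a neck with two trivial ends; or
\item joined by a neck with two cusps.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\rho_n$ will converge on the union of the pieces involved. We remove
a definite area from the two maps $F_\pm$ and glue what remains. Lemma
\ref{lem: gluing} then contradicts minimality.

(1) Let $W$ be the null piece, or an annulus if the pieces are adjacent. Its
limiting group fixes a point $w$, and both $F_\pm$ have the form $\zeta^\theta$
about $w$ at the adjacent punctures. Choose a small narrow sector $D$ with vertex
$w$, and remove from each of the two cones a sector mapped isometrically onto $D$.
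Choose a band in $W$ joining the two boundary curves. Map it onto $\partial D$ by
collapsing its long direction, and map the rest of $W$ to $w$. This extends
equivariantly and adds no area. It matches both boundary maps, because $F_+$ and
$F_-$ have opposite orientations.

(2) Both maps extend across the two punctures. By Lemma \ref{lem: holomorphic}(2)
they attain a common regular value $w$. After an isotopy of each filled surface,
the relevant lifts of the punctures are mapped to $w$. Remove disks around them
with the same image, and glue the boundaries.

(3) Orient the neck $\gamma$ as a loop around the puncture of the positive piece.
Then $\gamma_n$ tends to a positive parabolic in both frames. Near a parabolic,
two elements with the same trace are conjugate by an element near the identity.
Hence the two frames differ, up to a bounded sequence, by elements of the
centralizer $\exp(\R\log\gamma_n)$. So the pieces are close. In the limit, both
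cusps are mapped isometrically onto the quotient of the same horoball. Remove
them and glue along the horocycle.
\end{proof}

\section{Removing long necks}

\subsection{Changing a thick piece}

We need three ways of producing new degenerations from old ones.

\begin{lemma}\label{lem: absorb}
Let $\gamma$ be an end of a thick piece $Z$. Let $P$ be a pair of pants on its
other side, with boundary loops $\alpha$, $\alpha'$ and $\gamma=\alpha\alpha'$.
Suppose that, in the frame of $Z$, either $\alpha_n\to1$, or $\gamma_n\to\exp N$
and $\alpha_n\to\exp(cN)$ with $N$ non-zero nilpotent and $c\in[0,1]$. Then
$Z\cup P$ is thick, with the same sign and area as $Z$.
\end{lemma}

\begin{proof}
If $\alpha_n\to1$ or $\alpha_n'\to1$, add a puncture to $Z$. Otherwise cut the cusp
along two vertical rays that start at the same height and divide it in the ratio
$c:1-c$. Close up each of the two strips by a translation. This produces two cusps
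with the required holonomies, and a branch point.
\end{proof}

The next lemma describes how an element near the axis of a neck looks from a
cusp.

\begin{lemma}\label{lem: far}
Let $\ell_n,t_n>0$ tend to zero. Suppose that $\log\gamma_n/\ell_n\to H$ and
$\log\alpha_n/t_n\to Y$. Suppose also that $\Ad(g_n)\log\gamma_n\to N\ne0$. Then,
for every real $x\ne0$ with the same sign as the nilpotent $N$, there are integers
$k_n$ such that
\[
\frac{\ell_n}{t_n}\Ad(g_n\gamma_n^{k_n})\log\alpha_n\to\frac{Y(x)}x\,N .
\]
\end{lemma}

\begin{proof}
The distance from $g_n^{-1}o$ to the axis of $\gamma_n$ tends to infinity. Along a
subsequence these points lie on one side of the axis. Let $x$ be any point of the
half-line on that side. As $\ell_n\to0$, we can choose $k_n$ so that
$h_n=g_n\gamma_n^{k_n}$ satisfies $h_n^{-1}o\to x$. By the Cartan decomposition,
every limit of $\Ad(h_n)/\|\Ad(h_n)\|$ has the form $X\mapsto X(x)N_0$, with $N_0$
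a positive nilpotent. Since $\Ad(h_n)\log\gamma_n\to N$ and $H(x)=x$, it follows
that $x$ has the sign of $N$, and that $\ell_n\Ad(h_n)$ tends to
$X\mapsto (X(x)/x)N$.
\end{proof}

Now let $\alpha$ be a trivial end of a thick piece $Z$. Its \emph{size} is
$s_n=\|\log\alpha_n\|>0$, and its \emph{direction} is $Y=\lim\log\alpha_n/s_n$.
Dragging this boundary component around a loop $\eta$ gives a mapping class of
$Z$, called a \emph{push}. On $\pi_1Z$ it conjugates $\alpha$ by $\eta$, and it is
the identity modulo the normal closure of $\alpha$. It conjugates each other
boundary loop by an element of this normal closure. For representations near
$\sigma_Z$, a fixed push therefore moves each generator by at most a constant
times the size of $\alpha$.

\begin{lemma}\label{lem: amplify}
By applying mapping classes of $Z$ to the $\rho_n$, we can achieve either of the
following.
\begin{enumerate}[(1)]
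\item Given $r_n\to0$ with $r_n\ge s_n$, the limit is unchanged and the new size
is within a bounded factor of $r_n$.
\item If $Y$ has the sign of $Z$ at some point of $\partial\HH$, then $\alpha$
becomes a cusp. The piece $Z$ remains thick, with the same sign and area, and its
other ends keep their types.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $Z$ is positive. By Lemma \ref{lem: holomorphic}(3), there is $\eta$ such
that $h=\sigma_Z(\eta)$ is hyperbolic and $Y$ is non-zero at its repelling point.
In case (2) we take $Y$ to be positive there. The directions of $\Ad(h^k)Y$ tend
to a nilpotent of that sign. Take a narrow closed cone around this nilpotent, and
replace $\eta$ by a high power. Then for all $h'$ near $h$, the map $\Ad(h')$
sends directions near $Y$ into the cone, preserves the cone, and at least doubles
norms in it.

Fix a small $\delta>0$, and push along $\eta$ repeatedly until the size first
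exceeds $\delta$. Since the sizes grow geometrically, the total change in the
generators at each stage is at most a constant times the current size. So the
representations stay in the neighborhood of $\sigma_Z$ where our estimates hold.
The final size and the total change are both $O(\delta)$. Stopping at $r_n$
instead of $\delta$ proves (1).

For (2), let $\sigma'$ be a limit of the new sequence. It is $O(\delta)$-close to
$\sigma_Z$. The element $\sigma'(\alpha)$ is parabolic with logarithm in the cone,
so it is positive. After a rotation about $o$ it is $z\mapsto z+\tau$, with
$0<\tau=O(\delta)$. Near the puncture $\alpha$, put
\[
F'=F_Z+\frac{\tau}{2\pi i}\log\zeta .
\]
At each other puncture, the holonomy has been conjugated by an isometry
$O(\delta)$-close to the identity. There we let $F'$ be the composition of $F_Z$
with this isometry. Near a lift of each critical point, put $F'=F_Z$. The rest of
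$Z$ is compact, and $F_Z$ is an immersion on it. A partition of unity extends $F'$
over it to a $\sigma'$-equivariant map that is $O(\delta)$-close to $F_Z$ in
$C^1$. For small $\delta$ this is an orientation-preserving immersion, so $F'$ is
holomorphic for a new complex structure of finite type. The area is unchanged, by
\eqref{eqn: balance}.
\end{proof}

\subsection{Null pieces}

Call a minimal degeneration \emph{optimal} if, among minimal degenerations and in
this order of priority, it
\begin{enumerate}[(O1)]
\item maximizes the sum of $|\chi(Z)|$ over the thick pieces;
\item minimizes the number of trivial ends of thick pieces;
\item maximizes the number of caps;
\item minimizes the number of curves in $\Gamma$.
\end{enumerate}
These are bounded integers, so optimal degenerations exist by Lemma
\ref{lem: existence}. Fix one.

\begin{lemma}\label{lem: types}
Every null piece is planar. Either all its ends are trivial, or all its ends are
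elliptic and lead to thick pieces.
\end{lemma}

\begin{proof}
The limit on a null piece is abelian, so a handle in it could be made into a cap.
This contradicts (O3). Suppose a curve has two elliptic ends, both in null pieces.
Deleting it leaves a null piece, which either has a handle or contradicts (O4).
Finally, suppose a null piece has an elliptic end and a trivial end. By Lemma
\ref{lem: absorb}, a pair of pants containing both could be added to the adjacent
thick piece. This contradicts (O1).
\end{proof}

On a null piece with trivial ends, the limit is therefore the trivial
representation.

\begin{lemma}\label{lem: dihedral}
Let $T$ be a dihedral cap with boundary $\beta$, in any degeneration. Let $W$ be a
planar subsurface adjacent to $T$ along $\beta$. Suppose that in some frame
$\rho_n|_{\pi_1W}$ tends to the trivial representation, and the axis of $\beta_n$
stays at bounded distance from $o$. Then $\rho_n(\pi_1W)$ consists of translations
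along this axis. After twisting about $\beta$, the union $W\cup T$ is null.
\end{lemma}

\begin{proof}
Let $a$ be a basis element of $T$ that is sent to a half-turn, and let $\alpha$ be
a standard generator of $\pi_1W$. For each $k$, one of
$\beta^ka^{\pm1}\beta^{-k}\alpha$ is a curve. The centers of the half-turns
$\beta_n^ka_n\beta_n^{-k}$ are spaced along the axis at distance
$\ell(\beta_n)\to0$. Choose two values of $k$, depending on $n$, for which the
centers are bounded. The traces of the two curves tend to zero, so by
\eqref{eqn: F} they eventually equal zero. If the product of a half-turn and a
non-trivial element near the identity has trace zero, then that element is a
translation whose axis passes through the center. So $\alpha_n$ has the same axis
as $\beta_n$. Twisting makes the two half-turns that generate $T$ converge to a
single half-turn, which gives the last assertion.
\end{proof}

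Call a neck \emph{bad} if it is hyperbolic, does not bound a cap, and has an end
that is not a cusp. In the next proof we zoom in at the trivial representation,
much as \cite{BFS} zooms in at a diagonal one.

\begin{lemma}\label{lem: null}
Let $W$ be a null piece with trivial ends.
\begin{enumerate}[(1)]
\item If no boundary curve of $W$ is bad, then $\rho_n(\pi_1W)$ is unipotent.
\item Otherwise, let $\gamma$ be a longest bad boundary curve of $W$. There is a
frame in which $\rho_n|_{\pi_1W}$ tends to the trivial representation and
$\log\gamma_n/\ell(\gamma_n)\to H$.
\item The other end of $\gamma$ is not a cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha^1,\dots,\alpha^m$ be standard boundary loops with product $1$. Each
$\alpha^i\alpha^j$ with $i<j$ is a curve. Let $\ell_n$ be the greatest boundary
length, and let $\mu_n$ be the infimum over conjugations of
$\max_i\|\log\alpha^i_n\|$.

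We claim that $\mu_n=O(\ell_n)$. If not, pass to a subsequence with $\mu_n>0$ and
$\ell_n/\mu_n\to0$. Choose a frame in which the maximum is $t_n\le2\mu_n$, and put
$Y_i=\lim\log\alpha_n^i/t_n$. The relation in $\pi_1W$ and \eqref{eqn: F} give
\begin{equation}\label{eqn: vectors}
\sum Y_i=0,\qquad q(Y_i)\ge0,\qquad q(Y_i+Y_j)\ge0 .
\end{equation}
Here $q(Y_i)=0$, as $\ell_n/t_n\to0$. Two nilpotents of the same sign have a sum
with $q<0$ unless they are proportional. So the positive $Y_i$ are proportional,
and so are the negative ones. As their sum is zero, all the $Y_i$ are multiples of
one nilpotent. A fixed conjugation shrinks them all by a factor of $10$, contrary
to $t_n\le2\mu_n$. This proves the claim.

If $\ell_n=0$, then $\mu_n=0$ and the group is unipotent. Otherwise, the claim
gives a frame in which $Y_i=\lim\log\alpha^i_n/\ell_n$ exist and satisfy
\eqref{eqn: vectors}. We may assume that $\alpha^1$ is a longest boundary curve
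and that $Y_1=H$. We will show that some boundary curve is bad, which proves (1),
and we will obtain (2). We will also find a pair of pants $P$ with boundary loops
$\alpha$, $\alpha'$ and $\gamma=\alpha\alpha'$, such that
$Y=\lim\log\alpha_n/\ell(\gamma_n)$ exists and
\begin{equation}\label{eqn: halfline}
\text{on each of the half-lines $\pm x>0$, the closure of the set of values of
$Y(x)/x$ meets $[0,1]$.}
\end{equation}

Suppose first that some longest boundary curve does not bound a cap. Then it is
bad, and we may take $\gamma=\alpha^1$. Since $\sum_{j>1}Y_j=-H$, there is $j$
such that $Y=-Y_j=(v+px+ux^2)\partial_x$ has $p>0$. Take $\alpha=(\alpha^j)^{-1}$.
By \eqref{eqn: vectors} and the choice of $\gamma$,
\[
0\le p^2-4uv\le1,\qquad (1-p)^2-4uv\ge0 .
\]
If $uv<0$, then $Y(x)/x=p+ux+v/x$ takes every value on each half-line. If
$uv\ge0$, the inequalities give $p\le1$ and $2\sqrt{uv}\le\min(p,1-p)$. On each
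half-line, one of the numbers $p\pm2\sqrt{uv}\in[0,1]$ is in the closure of the
set of values. So \eqref{eqn: halfline} holds.

Suppose instead that $\alpha^1$ bounds a cap $T$, which must be dihedral. By Lemma
\ref{lem: dihedral}, all boundary curves of $W$ are non-trivial translations along
one axis. None of the others bounds a cap. Indeed, if one did, we would have a
subsurface of genus two whose group preserves a geodesic. On some handle in it,
the group would preserve the orientation of that geodesic, and the boundary of
this handle would be sent to the identity. So the other boundary curves are all
bad, and (2) is clear. Take $P$ to be a neighborhood of $\gamma$, another boundary
component of $W\cup T$, and an arc joining them. Rerouting the arc through $T$
conjugates $\alpha_n$ by a half-turn on its axis, and so inverts it. We may
therefore arrange that $Y=pH$ with $p\in[0,1]$. Again \eqref{eqn: halfline} holds.

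Now suppose the other end of $\gamma$ is a cusp with holonomy $\exp N$. Apply Lemma
\ref{lem: far}, \eqref{eqn: halfline} and a diagonal argument. After twisting
about $\gamma$, we have $\alpha_n\to\exp(cN)$ in the frame of the thick piece,
with $c\in[0,1]$. Lemma \ref{lem: absorb} adds $P$ to that piece. The remainder of
$W$, or of $W\cup T$, is null or an annulus. This contradicts (O1) and proves (3).
\end{proof}

\subsection{The longest bad neck}

\begin{proposition}\label{prop: no bad}
An optimal degeneration has no bad neck.
\end{proposition}

\begin{proof}
Suppose it has one, and let $\alpha$ be a longest bad neck.

\begin{claim}\label{clm: slide}
Neither end of $\alpha$ is a trivial end of a thick piece.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose one is. Conjugating by a reflection, we may assume that the piece is
positive. If the direction of this end is positive somewhere on $\partial\HH$,
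then Lemma \ref{lem: amplify}(2) contradicts (O2). We will move the end until this
happens. The number of moves may be unbounded in $n$, so we choose a position that
cannot be improved.

Cut $S$ along $\alpha$ and fill in this end with a disk. In each positive piece of
the resulting surface, choose a small disk. Choose also finitely many generators
for the fundamental group of its complement in the piece, including a loop around
the disk. Removing any one of these disks and regluing to the other end of
$\alpha$ gives a closed surface with a multicurve. We still call the loop around
the removed disk $\alpha$.

A \emph{position} for the index $n$ consists of one of these surfaces, an
orientation-preserving homeomorphism onto $S$ by which we pull back $\rho$, and a
conjugation for each positive piece. We require that
\begin{itemize}
\item each piece that is not positive carries the same representation as under
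$\rho_n$, up to conjugacy;
\item each curve of the multicurve, other than the necks with two cusps, has the
same absolute trace as under $\rho_n$.
\end{itemize}
Let $d$ be the greatest distance between the image of a chosen generator and its
image under the original limit $\sigma_Z$. We consider only positions with $d$
small, and let $s$ be the size of $\alpha$.

The length $\lambda_n>0$ of $\alpha$ is the same for all positions, and
$\lambda_n=O(s)$. For each $n$, choose a position at which $d+\sqrt s$ is within
$\lambda_n$ of its infimum. Its values $d_n,s_n$ tend to zero, because those of
the original sequence do. So these positions form a minimal degeneration with the
same counts in (O1) and (O2), and we now work with it. Since
$\lambda_n+s_n=o(\sqrt{s_n})$,
\begin{equation}\label{eqn: stuck}
\text{there is no sequence of positions with } s\le s_n/2
\text{ and } d\le d_n+O(s_n).
\end{equation}

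Let $Z$ be the piece that now contains the end, and let $Y$ be its direction. As
above, $Y$ is nowhere positive, so it is a negative nilpotent. Let $\xi$ be its
zero. If an orbit of $\sigma_Z$ approaches $\xi$ at bounded distance from a ray,
then $\|\Ad(\sigma_Z(\eta))Y\|<1/2$ for some $\eta$. Pushing along $\eta$ then
contradicts \eqref{eqn: stuck}. So by Lemma \ref{lem: holomorphic}(2), $\xi$ is
fixed by a loop around a cusp.

After one push, we may assume that there is a pair of pants $P\subset Z$ with
boundary loops $\alpha$, a cusp $\beta$, and $\gamma=\beta\alpha$, such that
$\sigma_Z(\beta)$ fixes $\xi$. This changes $d$ by $O(s_n)$, and $s$ by a bounded
factor. Choose coordinates so that $X_n=\log\alpha_n$ and $V_n=\log\gamma_n$
satisfy
\[
V_n\to\partial_x,\qquad X_n/s_n\to-c\,\partial_x,\qquad c>0 .
\]
In particular $\lambda_n=o(s_n)$. By \eqref{eqn: F}, $\gamma_n$ is not elliptic.
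Let $I_n\subset\partial\HH$ be the open arc on which $V_n>0$.

Suppose that $X_n$ has a zero in $I_n$. Twisting about $\gamma$ conjugates $X_n$
by a power of $\gamma_n$, so we can move this zero to a point $z_n\in[0,2]$. Then
$X_n(z_n)=0$ and $X_n'(z_n)=\pm\lambda_n=o(s_n)$. Let $\langle\cdot,\cdot\rangle$
be the bilinear form of $q$. The number $\langle X_n,V_n\rangle$ is unchanged by
twisting, so it is also $o(s_n)$. These three linear functionals of $X_n$ converge
to a basis of the dual space. Hence the new size is $o(s_n)$. The representation
on $Z\setminus P$ is unchanged, so $d$ has changed by $O(s_n)$. This contradicts
\eqref{eqn: stuck}.

Thus $X_n<0$ on $I_n$. As $X_n$ has two zeros, $\gamma_n$ is hyperbolic, with some
length $\ell_n\to0$. Pass to the frame in which $V_n=\ell_nH$, the arc $I_n$ is
$(0,\infty)$, and the old point $0$ is at $1$. In this frame
\[
X_n=-t_n(v_n+p_nx+u_nx^2)\partial_x,\qquad u_n,v_n,p_n\ge0,\qquad
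u_n+v_n+p_n=1,\qquad p_n^2>4u_nv_n .
\]
Evaluating the ratio $X_n/V_n$ at this point in both frames gives
$t_n\sim cs_n\ell_n$. Consequently $\log\beta_n/\ell_n\to H$. So $\beta$ is
hyperbolic, with length asymptotic to $\ell_n$, whereas
$\lambda_n=O(t_n)=o(\ell_n)$. By the choice of $\alpha$ and the requirements on
positions, $\beta$ is not bad. It either bounds a dihedral cap or has two cusps.

Suppose $\beta$ bounds a dihedral cap $T$. By Lemma \ref{lem: dihedral},
$\alpha_n$ and $\gamma_n$ have the same axis, and $P\cup T$ is null. Drag $\alpha$
around a loop in $T$ whose image is a half-turn. This replaces $\alpha_n$ by its
inverse and does not affect $Z\setminus P$. The handle $T$ is still a cap, as it
lies in a null subsurface. The direction of $\alpha$ in $Z$ is now positive, which
contradicts (O2) as before.

Suppose the other end of $\beta$ is a cusp of a piece $Z'$, possibly $Z$ itself.
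By Lemma \ref{lem: cancel}(3), $Z'$ is positive. Since $\beta$ is oriented as a
boundary loop of $Z$, the limit $N$ of $\log\beta_n$ in the frame of $Z'$ is
negative. Let $u,v,p$ be the limits of $u_n,v_n,p_n$. By Lemma \ref{lem: far}, for
any $x<0$ we can twist about $\beta$ so that, in the frame of $Z'$,
\[
\log\alpha_n/s_n\to-c\,(p+ux+v/x)\,N .
\]
Transfer $P$ from $Z$ to $Z'$, so that $\gamma$ replaces $\beta$ in the
multicurve. This gives positions with the disk in $Z'$, and with
$d\le d_n+O(s_n)$. If $u=v=0$, the new direction is positive, which contradicts
(O2). Otherwise, since $p\ge2\sqrt{uv}$, the infimum of $|p+ux+v/x|$ over $x<0$ is
zero. A suitable $x$ then contradicts \eqref{eqn: stuck}.
\end{proof}

By the claim and Lemma \ref{lem: types}, each end of $\alpha$ is a cusp or lies in
a null piece with trivial ends. At least one is of the second kind, so both are,
by Lemma \ref{lem: null}(3).

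Suppose they lie in different pieces. By Lemma \ref{lem: null}(2), the axis of
$\alpha_n$ passes near $o$ in suitable frames for both, so the pieces are close.
Their union is null, which contradicts (O4). Suppose they lie in the same piece. A
pair of pants in this piece containing both ends closes up along $\alpha$ to a
handle. Its commutator is a product of two elements of $\SL(2,\R)$ that tend to
the identity. This handle is a new cap, which contradicts (O3).
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm: infinite order}}

Let $\rho$ be a counterexample and take an optimal degeneration. By Proposition
\ref{prop: no bad} and Lemma \ref{lem: null}(1), each null piece with trivial ends
is unipotent. Its boundary curves are therefore parabolic.

Suppose there is no thick piece. By Lemma \ref{lem: types}, either $S$ is a union
of two dihedral caps, or it is a union of unipotent pieces and affine caps along
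parabolic curves. In the first case $\rho$ preserves a geodesic. In the second,
adjacent pieces in $\widetilde S$ fix the same point of $\partial\HH$, so $\rho$
fixes it too. Both are impossible, as $\rho$ is non-elementary.

So by \eqref{eqn: balance} there are thick pieces of both signs. In the dual graph
of $\Gamma$, take a shortest path between thick pieces $Z_1,Z_2$ of opposite
signs. Its interior vertices are null pieces. By Lemmas \ref{lem: types} and
\ref{lem: cancel}(1), all its edges are necks. A hyperbolic neck joining $Z_1$
directly to $Z_2$ is excluded by Proposition \ref{prop: no bad} and Lemma
\ref{lem: cancel}(3). So all the edges are parabolic necks.

We may assume that the path is a single neck, at the price of having a degeneration
that is only minimal. Indeed, suppose it is longer. The union $W$ of the null
pieces along the path is unipotent, and hence null. Let $P\subset W$ be a pair of
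pants containing the two ends that lead to $Z_1$ and $Z_2$. Their boundary loops
are sent to translations $z\mapsto z+w_{1}$ and $z\mapsto z+w_{2}$, depending on
$n$. Assume $|w_1|\le|w_2|$, and let $c=\lim(-w_1/w_2)\in[-1,1]$. If the end of
$Z_2$ is trivial, or if $c\ge0$, then Lemma \ref{lem: absorb} adds $P$ to $Z_2$.
Otherwise the end of $Z_2$ is a cusp, and $w_1,w_2$ have the same sign and
comparable size. As $Z_1$ and $Z_2$ have opposite signs, the end of $Z_1$ is not a
cusp. So it is trivial, and Lemma \ref{lem: absorb} adds $P$ to $Z_1$.

Thus some minimal degeneration has a parabolic neck $\gamma$ joining a positive
piece to a negative piece. Orient it as a boundary loop of the positive piece. If
$\gamma_n$ is a positive parabolic, then each end has the sign of its piece. Lemma
\ref{lem: amplify}(2) makes both ends cusps, contrary to Lemma
\ref{lem: cancel}(3).

If $\gamma_n$ is negative, then both ends are trivial. By Lemma
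\ref{lem: amplify}(1) we can make their sizes comparable. The base points of the
two frames then lie at bounded distance from a common $\gamma_n$-invariant
horocycle, along which $\gamma_n$ moves points by $o(1)$. So the pieces are close,
contrary to Lemma \ref{lem: cancel}(2). \qed

\subsection{Proof of Theorem \ref{thm: main}}

In case (a), Theorem \ref{thm: infinite order} gives a curve that is elliptic of
infinite order. Either it separates, or Proposition \ref{prop: orbit} applies.

For the first assertion, it remains to treat representations outside case (a). If
$\rho$ is reducible, the boundary of any handle has trace $2$. If $\rho$ preserves
a geodesic, then on some handle it preserves the orientation of that geodesic, and
the boundary of this handle is sent to the identity. If a curve lies in the
kernel, then either it separates, or the boundary of a handle containing it also
lies in the kernel.

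For (b), fix a basis $(a,b)$ for each handle in Lemma \ref{lem: finite list}. Let
$U_0$ be the set of characters for which all of these satisfy
\[
|\kappa-2|<\min(\epsilon,1),\qquad |\tr\rho(a)|>1,\qquad |\tr\rho(b)|>1 .
\]
This is an open neighborhood of $\mathcal Z$. Let $U$ be the union of the
$\Mod(S)$-translates of $U_0\cap\mathcal X_0$. If $[\rho]\in U_0\cap\mathcal X_0$
is irreducible, one of the handles has $\kappa\ne2$. If $\kappa<2$, its boundary
is elliptic. If $\kappa>2$, its image is not generated by two half-turns, since
every generating pair of an infinite dihedral group contains a half-turn. Lemma
\ref{lem: gap} and Proposition \ref{prop: orbit} now give an elliptic separating
curve. \qed

\subsection{Proof of Theorem \ref{thm: example}}

Let $\HH/\Lambda$ be a hyperbolic sphere with $2g+1$ cone points of order two, so
that
\[
\Lambda=\langle r_1,\dots,r_{2g+1}\mid r_i^2,\ r_1\cdots r_{2g+1}\rangle .
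\]
Its orbifold Euler characteristic is $-(2g-3)/2$. The double cover of the sphere
branched over these points and one further point is $S$. Pulling back the metric
gives a hyperbolic structure on $S$ with one simple branch point, whose holonomy
$\rho$ takes values in $\Lambda$. Comparing areas gives $|eu(\rho)|=2g-3$.
Conjugating by a reflection changes the sign.

Let $\eta$ be a separating curve. The group $\Lambda$ has no parabolic elements.
Each elliptic element is conjugate to some $r_i$, and so is non-zero in the
abelianization $(\Z/2)^{2g+1}/\langle(1,\dots,1)\rangle$. Since
$\eta\in[\pi,\pi]$, its image is not elliptic. If $\rho(\eta)$ were the identity,
then $eu(\rho)$ would be the sum of Euler numbers for two closed surfaces of
positive genera $g_1+g_2=g$. The Milnor--Wood inequality would then give
\[
|eu(\rho)|\le(2g_1-2)+(2g_2-2)=2g-4 .
\]
Hence $\rho(\eta)$ is hyperbolic. \qed

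\begin{thebibliography}{Gol06}

\bibitem[BFS26]{BFS} M. Bobb, J. Farre, and P. Smillie, \emph{The Torelli group
and Euler class zero $\PSL(2,\R)$ representations}, arXiv:2610.40040.

\bibitem[Bow98]{Bow} B. H. Bowditch, \emph{Markoff triples and quasifuchsian
groups}, Proc. London Math. Soc. \textbf{77} (1998), 697--736.

\bibitem[BS02]{BS} F. Beukers and C. J. Smyth, \emph{Cyclotomic points on curves},
Number theory for the millennium I, A K Peters, 2002, 67--85.

\bibitem[DM00]{DM} B. Dubrovin and M. Mazzocco, \emph{Monodromy of certain
Painlev\'e-VI transcendents and reflection groups}, Invent. Math. \textbf{141}
(2000), 55--147.

\bibitem[Don87]{Don} S. K. Donaldson, \emph{Twisted harmonic maps and the
self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987), 127--131.

\bibitem[DT26]{DT} B. Deroin and N. Tholozan, \emph{Holonomies of hyperbolic
surfaces with one branch point}, arXiv:2610.42079.

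\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[FM25]{FaM} G. Faraco and A. Maret, \emph{On the symplectic geometry of
branched hyperbolic surfaces in genus two}, arXiv:2511.23323.

\bibitem[Gol86]{G86} W. M. Goldman, \emph{Invariant functions on Lie groups and
Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85}
(1986), 263--302.

\bibitem[Gol88]{G88} W. M. Goldman, \emph{Topological components of spaces of
representations}, Invent. Math. \textbf{93} (1988), 557--607.

\bibitem[Gol03]{G03} W. M. Goldman, \emph{The modular group action on real
$\SL(2)$-characters of a one-holed torus}, Geom. Topol. \textbf{7} (2003),
443--486.

\bibitem[Gol06]{G06} W. M. Goldman, \emph{Mapping class group dynamics on surface
group representations}, Proc. Sympos. Pure Math. \textbf{74} (2006), 189--214.

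\bibitem[GX11]{GX} W. M. Goldman and E. Z. Xia, \emph{Ergodicity of mapping class
group actions on $\mathrm{SU}(2)$-character varieties}, Geometry, rigidity, and
group actions, University of Chicago Press, 2011, 591--608.

\bibitem[LF23]{LF} T. Le Fils, \emph{Pentagon representations and complex
projective structures on closed surfaces}, Ann. Inst. Fourier \textbf{73} (2023).

\bibitem[Lin26]{Lin} Y. Lin, \emph{Goldman's ergodicity conjecture and branched
developing maps}, arXiv:2611.20374.

\bibitem[MW16]{MW} J. March\'e and M. Wolff, \emph{The modular action on
$\PSL_2(\R)$-characters in genus 2}, Duke Math. J. \textbf{165} (2016), 371--412.

\bibitem[Wan26]{Wan} X. Wan, \emph{Ergodicity of the mapping class group action on
components with small nonzero Euler number}, arXiv:2611.34353.

\end{thebibliography}
\end{document}
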